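# Universal suppression of spin fluctuations and exact tunneling limits at a barrier in a dynamically unstable Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on Gaussian barriers has shown that unstable spin waves in a Bose–Einstein condensate (BEC) are perfectly transmitted at long wavelength and perfectly reflected at the maximal growth rate. How the instability then develops near the barrier was left open. We solve this problem in Bogoliubov theory for every repulsive short-range planar barrier, in any dimension. The variance of the amplified magnetization, divided by its bulk value, converges to an explicit profile of width proportional to $\sqrt t$ that does not depend on the barrier. In one dimension, the local variance keeps the bulk exponential rate but loses a factor $1/t$. We also prove the two tunneling limits. The deviation from perfect transmission is linear in the growth rate, and we give its coefficient. Perfect reflection holds for all repulsive barriers. For general potentials it fails exactly at a threshold resonance, where the incident wave can split into four equal parts.

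## 1. Introduction

A long-wavelength phonon in a BEC crosses a potential barrier with probability approaching one [1,2]. This anomalous tunneling has been traced to the coincidence of the zero-energy mode with the condensate wave function [3]. It fails at the critical current [4] and extends to spin waves [5]. Fujii, Kagamihara and Hongo [6] recently derived it from the effective theory of stable Nambu–Goldstone (NG) modes, together with the law $1-|T|^2\propto k^2$.

The closest earlier work is that of Ohashi and Kawaguchi [7], who considered unstable binary and spin-1 polar BECs. Solving the Bogoliubov–de Gennes (BdG) equation numerically for Gaussian barriers, they found perfect transmission of the NG spin wave as $E\to0$ along the imaginary axis. They also found perfect reflection at the maximum of $\mathrm{Im}\,E$. They suggested that the fastest mode cannot grow near a barrier, and left the dynamics as an open problem. The amplification of vacuum noise in a uniform condensate is well understood [8,9].

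In this paper, we determine this dynamics (Theorem 3). However weak a repulsive barrier is, it suppresses the spin fluctuations in a widening layer, and we obtain the limiting profile in closed form. We also prove and sharpen both tunneling results of Ref. [7]. Theorem 1 shows that the $k^2$ law is replaced by a linear one in an unstable condensate. Theorem 2 gives a necessary and sufficient condition for perfect reflection, verifies it for every repulsive barrier, and exhibits potentials that violate it.

Several ideas have precedents. Half-bound states control threshold scattering for matrix Schrödinger operators [10,11], and universal threshold limits are known for general dispersions [12]. Vanishing envelopes at a wall are familiar from convection patterns [13]. Energy arguments of Nash type give diffusive decay for damped wave equations with potentials [14]. What makes such methods applicable here is that a repulsive barrier turns the BdG evolution, with the bulk growth divided out, into a dissipative one.

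Section 2 treats the binary BEC, and Sec. 3 carries the results over to the polar BEC. Section 4 gives our conclusions. The appendices complete the proofs.

## 2. Binary BEC

### 2.1 Model

We use the model and units of Ref. [7], in which $\hbar$, the atomic mass, the chemical potential and the bulk density equal one. The potential depends on the first coordinate $x$ of $\mathbf x\in\mathbb R^d$. Both components have the wave function $\phi(x)/\sqrt2$, where $\phi>0$, $\phi(\pm\infty)=1$, and

$$H_0\phi=0,\qquad H_0=-\tfrac12\nabla^2+U-w,\qquad w=1-\phi^2. \tag{1}$$

We assume that $U$ is real, bounded, piecewise continuous and $O(e^{-\gamma_0|x|})$ for some $\gamma_0>1$. We call it *repulsive* if $U\ge0$ everywhere and $U>0$ on some interval. Gaussian and rectangular barriers of any height are repulsive in this sense.

The spin fluctuation $\psi=(\delta\psi_1-\delta\psi_2)/\sqrt2$ obeys

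$$i\partial_t\psi=K\psi+\beta\phi^2\psi^*,\qquad K=H_0+q+\beta\phi^2, \tag{2}$$

and the magnetization density is $F=2\phi\,\mathrm{Re}\,\psi$. For the binary BEC, $q=0$ and $\beta=(g-g')/(g+g')<0$, where $g$ and $g'$ are the intra- and interspecies couplings. For use in Sec. 3 we allow any $\beta\neq0$ and $q$ with $\beta+q<0$. We write $b=|\beta|$ and

$$K=K_0+U_{\rm s},\quad K_0=-\tfrac12(\nabla^2+k_0^2),\quad k_0^2=-2(\beta+q),\quad U_{\rm s}=U-(1+\beta)w. \tag{3}$$

Equation (1) can be written as $[-\partial_x^2+2\phi(1+\phi)](1-\phi)=2U\phi$. Comparison with exponentials shows that $w$ decays exponentially. For repulsive $U$, the maximum principle gives $\phi\le1$. Then $(-\partial_x^2+4)(1-\phi)\ge2U\phi$, and so $w\ge1-\phi\ge ce^{-2|x|}$. Thus a repulsive barrier satisfies

$$0<w<1,\qquad |U_{\rm s}|+w\le Ce^{-c|x|}\sqrt w. \tag{4}$$

Here and below, $c$ and $C$ denote positive constants.

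Set $\psi=e^{i\alpha}(r+ip)$, with $\beta e^{-2i\alpha}=ib$ and $\alpha=\pm\pi/4$. Equation (2) becomes

$$\partial_tr=Kp+b\phi^2r,\qquad \partial_tp=-Kr-b\phi^2p. \tag{5}$$

A BdG mode with $E=i\Delta$ is a complex solution $Z=(r,p)$ proportional to $e^{\Delta t}$. Its usual amplitudes are $u=e^{i\alpha}(r+ip)$ and $v=e^{-i\alpha}(r-ip)$.

### 2.2 Bogoliubov spectrum in a uniform system

Let $\zeta=(k^2-k_0^2)/2$. For $U=0$ and $|\zeta|<b$, the growing plane wave has the rate and eigenvector

$$\Delta_k=\sqrt{b^2-\zeta^2},\qquad \mathbf e(k)=\Big(1,\,-\frac{\zeta}{b+\Delta_k}\Big). \tag{6}$$

The rate reaches its maximum $b$ at $|k|=k_0$. A given $\Delta\in(0,b)$ has two channels, which we label as in Ref. [7]:

$$k_{3,4}^2=k_0^2\pm2z,\quad \mathbf e_{3,4}=(1,\mp\tau),\quad z=\sqrt{b^2-\Delta^2},\quad \tau=\sqrt{\frac{b-\Delta}{b+\Delta}}. \tag{7}$$

Both wave numbers are real in all the limits considered below.

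### 2.3 Tunneling properties of the spin-wave modes

At normal incidence in channel 4, the asymptotic form is

$$Z\to\begin{cases}\mathbf e_4(e^{-ik_4x}+Re^{ik_4x})+A\,\mathbf e_3e^{-ik_3x},&x\to-\infty,\\ T\,\mathbf e_4e^{-ik_4x}+B\,\mathbf e_3e^{ik_3x},&x\to+\infty.\end{cases} \tag{8}$$

We set $(\tilde A,\tilde B)=\sqrt{k_3/k_4}\,(A,B)$. Incidence in channel 3 is obtained by $\mathbf e_3\leftrightarrow\mathbf e_4$ and $k_3\leftrightarrow-k_4$. The four probabilities are those of Ref. [7].

Since $U_{\rm s}$ and $w$ decay exponentially, Volterra iteration attaches to each free solution a Jost solution at either end, which differs from it there by exponentially small terms. As long as the wave numbers are real, the Volterra kernel and its parameter derivatives grow only polynomially. Jost solutions therefore inherit smooth parameter dependence, and their asymptotic forms may be differentiated.

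For two solutions with the same $\Delta$, the form $\tilde Z^\dagger\sigma_xZ'-\tilde Z'^\dagger\sigma_xZ$ is constant. Let $\mathbf a,\mathbf o\in\mathbb C^4$ collect the incoming and outgoing amplitudes. Evaluating the form at $\pm\infty$ gives

$$\sum_jk_j^{\rm in}\,\tilde a_j^*a_j=\sum_jk_j^{\rm out}\,\tilde o_j^*o_j. \tag{9}$$

In particular, $|T|^2+|R|^2+|\tilde A|^2+|\tilde B|^2=1$. Also, $\mathbf a=0$ forces $Z=0$. The solution space is four-dimensional, so each $\mathbf a$ determines exactly one solution.

#### 2.3.1 Perfect transmission

Take $q=0$ and $\beta=-b$. The scalar equation $(H_0-2b\phi^2)\Psi=0$ describes waves of wave number $k_*=2\sqrt b$. Let $\Psi_{\rm L}$ and $\Psi_{\rm R}$ be its scattering solutions of unit amplitude, incident from the left and from the right. Define

$$I_{\rm L,R}=\int\Psi_{\rm L,R}\,\phi\,w\,dx .$$

**Theorem 1.** *For any $U$ as in Sec. 2.1, repulsive or not, incidence in channel 4 gives, as $\Delta\to0$,*

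$$|R|^2=O(\Delta^2),\quad |\tilde A|^2=\tfrac12|I_{\rm L}|^2\Delta+O(\Delta^2),\quad |\tilde B|^2=\tfrac12|I_{\rm R}|^2\Delta+O(\Delta^2).$$

*Consequently,*

$$|T|^2=1-\tfrac12\big(|I_{\rm L}|^2+|I_{\rm R}|^2\big)\Delta+O(\Delta^2). \tag{10}$$

*Proof.* The functions $X_\pm=r\pm p$ satisfy

$$H_0X_+=\Delta X_-,\qquad (H_0-2b\phi^2)X_-=-\Delta X_+.$$

With $\nu=\Delta/(b+z)=k_4/k_3$, a basis of free solutions $(X_+,X_-)$ is

$$(1,\nu)\cos k_4x,\qquad (1,\nu)\frac{\sin k_4x}{k_4},\qquad (\nu,1)e^{\pm ik_3x}.$$

It is smooth through $\Delta=0$. Let $c_\pm$ and $d_\pm$ be the coefficients of the first two functions at $\pm\infty$.

Fix $(c_-,d_-)$ and require that no $k_3$ wave is incoming. This is one linear equation for $A$. At $\Delta=0$ its coefficient is the inverse transmission amplitude of the scalar problem, which is nonzero. Hence $c_+,d_+,A,B$ are linear in $(c_-,d_-)$, with coefficients smooth in $\Delta$. The symmetry $(\Delta,X_-)\to(-\Delta,-X_-)$ makes the coefficients even for $c_+,d_+$ and odd for $A,B$.

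At $\Delta=0$, the solutions of $H_0X_+=0$ are spanned by $\phi$ and $\phi\int_0^x\phi^{-2}$. Therefore

$$c_+=c_-+O(|d_-|+\Delta^2|c_-|),\qquad d_+=d_-+O\big(\Delta^2(|c_-|+|d_-|)\big).$$

Insert $c_-=1+R$, $d_-=-ik_4(1-R)$, $c_+=T$ and $d_+=-ik_4T$. Since $k_4\sim\Delta/\sqrt b$ and $|R|\le1$, we obtain both $T=1+R+O(\Delta)$ and $T=1-R+O(\Delta)$. Thus $R=O(\Delta)$.

It follows that $(A,B)=\Delta(A_1,B_1)+O(\Delta^2)$, where $A_1$ and $B_1$ belong to the solution with $(c_-,d_-)=(1,0)$. Write its first-order term as $X_-=\Delta(\phi/2b+y)$. Then

$$(H_0-2b\phi^2)y=-\phi w,$$

with $y\to A_1e^{-ik_*x}$ on the left and $y\to B_1e^{ik_*x}$ on the right. Green's identity with $\Psi_{\rm L,R}$ gives $ik_*A_1=I_{\rm L}$ and $ik_*B_1=I_{\rm R}$. The stated probabilities follow from $k_3/k_4=2b/\Delta+O(\Delta)$. ∎

To leading order in a weak barrier, $\hat w(k)=4\hat U(k)/(k^2+4)$. The coefficient of $-\Delta$ in Eq. (10) is then $|\hat U(2\sqrt b)|^2/(1+b)^2$, which is nonzero for a Gaussian. The reflection probability is still $O(k^2)$, as in Ref. [6]. The linear loss goes into the short-wavelength channel, which a long-wavelength effective theory does not contain.

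#### 2.3.2 Perfect reflection

We return to general $\beta$ and $q$. A *threshold resonance* is a nonzero bounded mode with $\Delta=b$.

**Theorem 2.** *Let $\Delta\to b$, with incidence in either channel.*

*(a) $|\tilde A|^2\to1$ if and only if there is no threshold resonance. In that case $1-|\tilde A|^2=O(b-\Delta)$.*

*(b) A repulsive barrier has no threshold resonance.*

*(c) There are arbitrarily weak, smooth, even, compactly supported potentials for which $|T|^2$, $|R|^2$, $|\tilde A|^2$ and $|\tilde B|^2$ all tend to $1/4$.*

*Proof.* Use the free solutions

$$\mathbf C_\pm=\frac{\mathbf e_3e^{\pm ik_3x}+\mathbf e_4e^{\pm ik_4x}}2,\qquad \mathbf S_\pm=\frac{\mathbf e_3e^{\pm ik_3x}-\mathbf e_4e^{\pm ik_4x}}{2\tau}.$$

Because $z=2b\tau/(1+\tau^2)$, they are smooth and even in $\tau$. At $\tau=0$ they become

$$\mathbf C_\pm=(1,0)e^{\pm ik_0x},\qquad \mathbf S_\pm=(\pm2ibx/k_0,\,-1)e^{\pm ik_0x}. \tag{11}$$

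Label four ports $j$ by the side of the barrier and the sign $\pm$. Each port carries one incoming and one outgoing wave, and $A$ is the outgoing amplitude in the incident port. Up to a fixed sign in each component of $\mathbf s$, the coefficients of $\mathbf C$ and $\mathbf S$ are

$$\mathbf c=\mathbf a+\mathbf o,\qquad \mathbf s=\tau(\mathbf a-\mathbf o).$$

They are linear in the Cauchy data at $x=0$, and smooth and even in $\tau$. The bounded solutions at $\tau=0$ are those with $\mathbf s=0$. Their vectors $\mathbf c$ form a subspace $\mathcal N\subset\mathbb C^4$. Let $P$ be the orthogonal projection onto it.

Fix $\mathbf a$. By Eq. (9), $\mathbf o$ stays bounded as $\tau\to0$. So do the Cauchy data, which are determined by $(\mathbf c,\mathbf s)$. Every limit point has $\mathbf s=0$, so $\mathbf a+\mathbf o\in\mathcal N$ in the limit.

Next take $\mathbf n\in\mathcal N$, and keep the Cauchy data of its resonance fixed while $\tau$ varies. This solution has $\tilde{\mathbf c}=\mathbf n+O(\tau^2)$ and $\tilde{\mathbf s}=O(\tau^2)$. Both $\tilde{\mathbf a}$ and $\tilde{\mathbf o}$ therefore equal $\mathbf n/2+O(\tau)$, and Eq. (9) gives $\mathbf n^\dagger(\mathbf a-\mathbf o)=O(\tau)$. The two conditions together imply

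$$\mathbf o\to(2P-1)\mathbf a. \tag{12}$$

Perfect reflection in port $j$ thus requires $P_{jj}=0$ or $1$. The value 1 would give a nonzero solution with vanishing data at the opposite end, which is impossible. If $P_{jj}=0$, all resonances have $c_j=0$. By complex conjugation, the other coefficient on the same side vanishes too, so $\mathcal N=\{0\}$.

Conversely, suppose $\mathcal N=\{0\}$. Then the map from Cauchy data to $\mathbf s$ is invertible for small $\tau$, and $|\mathbf c|\le C|\mathbf s|$. Hence $\mathbf o=-\mathbf a+O(\tau)$. The other three probabilities are $O(\tau^2)$, which proves (a).

At $\Delta=b$, Eq. (5) reads $Kp=bwr$ and $Kr=-b(2-w)p$. A real solution therefore satisfies

$$-\tfrac12(rp'-pr')'=bw\,r^2+b(2-w)p^2. \tag{13}$$

If it is bounded, Eq. (11) shows that $p,p'\to0$ at both ends. The left side then integrates to zero, and $0<w<1$ forces $r=p=0$. This proves (b).

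Appendix A constructs even potentials with exactly one resonance, which is real and even. The four components of its vector $\mathbf c$ have equal modulus. Every entry of $2P-1$ then has modulus $1/2$, which proves (c). ∎

### 2.4 Growth of the spin-wave modes near the barrier

Let the spin waves start in their vacuum, as after a quench from $\beta=0$ at fixed $g+g'$. Then $r$ and $p$ are initially independent white noises of equal strength. We measure

$$\int f(\mathbf x-\mathbf x_0)F(\mathbf x,t)\,d^dx,\qquad \mathbf x_0=(x_0,\mathbf 0).$$

The resolution function $f$ is real, radial, smooth and compactly supported, with $\hat f(k_0)\ne0$. Let $\mathcal V(x_0,t)$ be the variance of this observable, and let $\mathcal V_0(t)$ be its value for $U=0$. We write $\asymp$ for two-sided bounds up to constants.

**Theorem 3.** *Let $U$ be repulsive, and let $t\to\infty$. Then $\mathcal V_0\asymp t^{-1/2}e^{2bt}$, and the following hold.*

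*(a) With $\ell(t)=k_0\sqrt{t/b}$,*

$$\sup_{x_0}\left|\frac{\mathcal V(x_0,t)}{\mathcal V_0(t)}-\Theta_d\!\Big(\frac{|x_0|}{\ell(t)}\Big)\right|\to0,\qquad \Theta_d(\xi)=\big\langle1-e^{-\xi^2/n_x^2}\big\rangle, \tag{14}$$

*where the average is over unit vectors $\mathbf n\in\mathbb R^d$. In particular,*

$$\Theta_1=1-e^{-\xi^2},\qquad \Theta_2=\operatorname{erf}\xi,\qquad \Theta_3=1-e^{-\xi^2}+\sqrt\pi\,\xi\operatorname{erfc}\xi. \tag{15}$$

*The covariance between points on opposite sides of the barrier is $o(\mathcal V_0)$, uniformly in both points.*

*(b) At fixed $x_0$, $\mathcal V/\mathcal V_0=O(t^{-1/2})$. For $d=1$ this improves to $O(t^{-1})$. If $d=1$ and $f\ge0$ has sufficiently small support, then*

$$\mathcal V(x_0,t)\asymp t^{-3/2}e^{2bt}. \tag{16}$$

For the binary BEC, $k_0^2=2b$. In physical units this gives $\ell=\sqrt{2\hbar t/M}$, with $M$ the atomic mass. The width depends on neither the barrier nor the interactions.

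To prove the theorem, we now write $Z=e^{-bt}(r,p)$. Equation (5) becomes

$$\partial_tZ=\mathcal LZ,\qquad \mathcal L=\begin{pmatrix}0&K\\-K&0\end{pmatrix}-\Gamma,\qquad \Gamma=b\begin{pmatrix}w&0\\0&2-w\end{pmatrix}. \tag{17}$$

This is a skew-adjoint operator with domain $H^2$ plus a bounded one. In the $L^2$ norm,

$$\frac{d}{dt}\|Z\|^2=-2\langle Z,\Gamma Z\rangle\le0,\qquad \mathcal L^\dagger=\sigma_z\mathcal L\sigma_z. \tag{18}$$

The density dip $w$ thus acts as an absorber for the growing quadrature $r$.

Since $F=\sqrt2\,\phi\,(r\mp p)$, with the upper sign for $\beta<0$, the second relation in Eq. (18) gives

$$\mathcal V=\text{const}\times e^{2bt}\,\big\|e^{t\mathcal L}\phi\,\mathbf f_{x_0}\big\|^2,\qquad \mathbf f=(f,\pm f). \tag{19}$$

The subscript denotes translation to $\mathbf x_0$, and the constant is independent of $U$. Covariances are the corresponding inner products. The following estimate controls this norm without any spectral information.

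**Lemma.** *Let $U$ be repulsive or zero. Suppose $\mathbf f=\mathcal LY+\Gamma^{1/2}\mathbf g+\mathbf f'$, with $Y\in H^2$ and $\mathbf g,\mathbf f'\in L^2$. Then $n(t)=\|e^{t\mathcal L}\mathbf f\|$ satisfies*

$$n(2t)\le\frac{\|Y\|}{t}+\frac{\|\mathbf g\|}{2\sqrt t}+\|\mathbf f'\|+\frac{n(t)}{\sqrt{bt}}. \tag{20}$$

*Proof.* Put $Z(s)=e^{s\mathcal L}\mathbf f=(Z_1,Z_2)$. By Eq. (18), $n$ is nonincreasing and

$$b\int_t^\infty\|Z_2\|^2ds\le\int_t^\infty\langle Z,\Gamma Z\rangle\,ds\le\tfrac12n(t)^2.$$

Equation (18) also gives $\langle Z(s),\sigma_zZ(s)\rangle=\langle\sigma_z\mathbf f,Z(2s)\rangle$. Hence

$$n(s)^2=2\|Z_2(s)\|^2+\langle\sigma_z\mathbf f,Z(2s)\rangle.$$

Integrating over $t\le s\le2t$, we obtain

$$t\,n(2t)^2\le\frac{n(t)^2}{b}+\frac12\Big|\int_{2t}^{4t}\langle\sigma_z\mathbf f,Z(s)\rangle\,ds\Big|.$$

The term $\mathcal LY$ contributes the total derivative $\frac{d}{ds}\langle\sigma_zY,Z\rangle$. The term $\Gamma^{1/2}\mathbf g$ is bounded by the Cauchy–Schwarz inequality and the dissipation bound. The modulus of the integral is therefore at most

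$$\big(2\|Y\|+\sqrt t\,\|\mathbf g\|+2t\|\mathbf f'\|\big)\,n(2t).$$

Solving the resulting quadratic inequality for $n(2t)$ gives Eq. (20). ∎

We need one consequence. Suppose that the first component of $\mathbf f$ is $f_1=K_0y+\sqrt w\,g_1+f_1'$. Choose $Y=(0,y)$, and use Eq. (4) to absorb $U_{\rm s}y$ into $\Gamma^{1/2}\mathbf g$. This gives

$$\|e^{t\mathcal L}\mathbf f\|\le\|f_1'\|+Ct^{-1/2}\big(\|\mathbf f\|+\|y\|+\|g_1\|\big),\qquad t\ge1. \tag{21}$$

Appendix B proves Theorem 3(a) by combining Eq. (21) with an image construction. Appendix C proves Theorem 3(b).

## 3. Spin-1 polar BEC

### 3.1 Model

For a condensate in the $m=0$ state, the background again obeys Eq. (1). Let $\beta=c_1/c_0$ be the ratio of the spin and density couplings, and let $q=q_z$ be the quadratic Zeeman energy. The linearized equations are [7]

$$i\partial_t\delta\psi_{\pm1}=K\delta\psi_{\pm1}+\beta\phi^2\delta\psi_{\mp1}^*.$$

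The combinations $(\delta\psi_1+\delta\psi_{-1})/\sqrt2$ and $i(\delta\psi_1-\delta\psi_{-1})/\sqrt2$ are two independent copies of Eq. (2). Up to sign, $2\phi$ times their real parts are the transverse magnetizations $F_x$ and $F_y$.

### 3.2 Tunneling and growth of the spin-wave modes

The maximal growth rate lies at nonzero momentum when $\beta\ne0$ and $\beta+q_z<0$. Both numerical examples of the polar BEC in Ref. [7] belong to this regime.

The proofs of Theorems 2 and 3 use neither $q=0$ nor the sign of $\beta$. They therefore apply throughout this regime, for ferromagnetic and antiferromagnetic interactions. After a quench from large $q_z$, the variances of $F_x$ and $F_y$ follow Eq. (14) with

$$\ell(t)=\sqrt{2|\beta+q_z|\,t/|\beta|}.$$

Theorem 1 applies at $q_z=0$ and $\beta<0$, where the spin wave is an NG mode.

## 4. Conclusion

We have determined how a repulsive barrier affects the growth of a spin instability. The fluctuations near the barrier become negligible relative to the bulk, as anticipated in Ref. [7]. They follow the universal profiles (15), and the patterns on the two sides become uncorrelated. In one dimension the instability still grows at the barrier with the full exponential rate, reduced only by a power of time.

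Perfect transmission holds for all the potentials considered, with the linear correction (10). Perfect reflection holds for all repulsive barriers, but can fail when the potential has an attractive part.

These are results of linear Bogoliubov theory, so the weak-noise limit is taken before $t\to\infty$. In a real gas, the linear stage lasts a time logarithmic in the inverse noise strength. We have not treated the subsequent saturation.

## Appendix A. Potentials with one threshold resonance

Let $\omega$ be smooth, even and compactly supported, and set

$$\phi=\sqrt{1-\epsilon\omega},\qquad U=\frac{\phi''}{2\phi}+\epsilon\omega.$$

Then Eq. (1) holds with $w=\epsilon\omega$, and $U_{\rm s}=O(\epsilon)$.

At $\Delta=b$, the solutions bounded at $+\infty$ form a two-dimensional space and have $p=0$ beyond the support of $\omega$. For small $\epsilon$ they are parametrized by $(r(0),r'(0))$, as they are for $\epsilon=0$.

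The choice $(1,0)$ gives $Z=(\cos k_0x,0)+O(\epsilon)$. An even resonance exists exactly when this solution has $p'(0)=0$. Likewise, an odd resonance exists exactly when the choice $(0,k_0)$ gives $p(0)=0$. Integrating Eq. (13) over $x>0$ yields, for the two choices respectively,

$$p'(0)=2b\epsilon\int_0^\infty\omega\cos^2k_0x\,dx+O(\epsilon^2),$$

$$-k_0p(0)=2b\epsilon\int_0^\infty\omega\sin^2k_0x\,dx+O(\epsilon^2).$$

Take $\omega=\omega_1-\lambda\omega_2$ with $0\le\lambda\le1$. Here $\omega_1,\omega_2\ge0$ have equal integrals and are concentrated near $|x|=\pi/(2k_0)$ and $x=0$, respectively. The second integral is positive for all $\lambda$. The first is positive at $\lambda=0$ and negative at $\lambda=1$. By continuity, for every small $\epsilon>0$ there is a $\lambda$ with one even resonance and no odd one.

## Appendix B. Proof of the universal profile

Let $\Sigma$ be the sphere $|\mathbf k|=k_0$, which consists of two points when $d=1$. We show that every Schwartz function $\mathbf f=(f_1,f_2)$ satisfies, uniformly in $x_0$,

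$$\sqrt t\,\|e^{t\mathcal L}\mathbf f_{x_0}\|^2=\frac{\sqrt{\pi b}}{(2\pi)^dk_0}\int_\Sigma|\hat f_1|^2\Big(1-e^{-bx_0^2/(k_x^2t)}\Big)dS+o(1). \tag{B1}$$

For $U=0$, Laplace's method applied to Eq. (6) gives the same formula with the bracket replaced by 1. This yields $\mathcal V_0\asymp t^{-1/2}e^{2bt}$.

The factor $\phi$ in Eq. (19) may be dropped. Indeed, $0\le1-\phi\le\sqrt w$, so Eq. (21) gives $\|e^{t\mathcal L}(1-\phi)\mathbf f_{x_0}\|\le Ct^{-1/2}$. Thus Eq. (B1) implies Eq. (14).

The closed forms (15) follow from $n_x=\pm1$ for $d=1$ and from the integrals

$$\frac2\pi\int_0^{\pi/2}e^{-\xi^2/\cos^2\theta}d\theta=\operatorname{erfc}\xi,\qquad \int_0^1e^{-\xi^2/u^2}du=e^{-\xi^2}-\sqrt\pi\,\xi\operatorname{erfc}\xi.$$

**Step 1: reduction to simple data.** In Eq. (21), choose $g_1=0$, $\hat y=t\zeta\hat f_1/(1+t\zeta^2)$ and $\hat f_1'=\hat f_1/(1+t\zeta^2)$. Then

$$\|f_1'\|^2+\frac{\|y\|^2}t=\int\frac{|\hat f_1|^2}{1+t\zeta^2}\frac{d^dk}{(2\pi)^d}.$$

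This is invariant under translation. Using $d^dk=dS\,d\zeta/|\mathbf k|$, we find

$$\limsup_{t\to\infty}\,\sup_{x_0}\sqrt t\,\|e^{t\mathcal L}\mathbf f_{x_0}\|^2\le C\int_\Sigma|\hat f_1|^2dS. \tag{B2}$$

By the triangle inequality, it suffices to prove Eq. (B1) for a class of data whose $\hat f_1$ are dense in $L^2(\Sigma)$. We take

$$\hat{\mathbf f}=\sum_\pm\mu_\pm(\mathbf k_\perp)\,\rho(k_x-\kappa)\,\mathbf e(k),\qquad \kappa=\pm\sqrt{k_0^2-k_\perp^2}.$$

The $\mu_\pm$ are smooth and compactly supported in $k_\perp<k_0$. The function $\rho$ is a smooth cutoff with small support and $\rho(0)=1$.

Each $\mathbf k_\perp$ now defines a one-dimensional problem with $K_0=-\frac12(\partial_x^2+\kappa^2)$. Since $|\kappa|$ is bounded away from zero, all constants below are uniform in $\mathbf k_\perp$. With $\eta=k_x-\kappa$, the data are

$$\mathbf f^\kappa_{x_0}(x)=\int\frac{d\eta}{2\pi}\,e^{i(\kappa+\eta)(x-x_0)}\rho(\eta)\,\mathbf e.$$

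Their free evolution multiplies the integrand by $e^{-t\eta^2D(\eta)}$, where $\eta^2D(\eta)=b-\Delta_k$. The function $D(\eta)$ is smooth and positive on the support of $\rho$, and $D_0=D(0)=\kappa^2/(2b)$.

Fix a smooth step function $\chi$, equal to 0 for $x\le-1$ and to 1 for $x\ge1$.

**Step 2: points near the barrier.** Let $f_1$ now be the first component of $\mathbf f^\kappa_{x_0}$. The functions

$$y^>=\frac2\kappa\int_x^\infty\sin[\kappa(x-x')]f_1(x')\,dx',\qquad y^<=-\frac2\kappa\int_{-\infty}^x\sin[\kappa(x-x')]f_1(x')\,dx'$$

both solve $K_0y=f_1$. They and their first derivatives are bounded uniformly in $x_0$. They decay rapidly to the right and to the left of $x_0$, respectively.

For $y=\chi y^>+(1-\chi)y^<$, we therefore have $\|y\|^2\le C(1+|x_0|)$. The difference $f_1-K_0y$ is bounded and supported in $[-1,1]$, where $w\ge c$. Equation (21) gives

$$\|e^{t\mathcal L}\mathbf f^\kappa_{x_0}\|^2\le C(1+|x_0|)/t. \tag{B3}$$

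**Step 3: points far from the barrier.** By reflection we may assume $x_0\ge1$. Subtract an image from the free solution:

$$W(x,t)=e^{-i\kappa x_0}\int\frac{d\eta}{2\pi}\,e^{i(\kappa+\eta)x}\big(e^{-i\eta x_0}-e^{i\eta x_0}\big)\rho\,\mathbf e\,e^{-t\eta^2D(\eta)}.$$

This is an exact free solution. The rapid decay of the data gives $\|\chi W(0)-\mathbf f^\kappa_{x_0}\|\le Cx_0^{-2}$. We claim that, for all $t\ge0$,

$$|W|+|\partial_xW|\le C(1+|x|)^3x_0^{-2}. \tag{B4}$$

For $t\le1$, this follows from two integrations by parts in $\eta$. For $t\ge1$, put $\epsilon=t^{-1/2}$ and $\eta=\epsilon u$. Up to a factor of constant modulus, $\partial_x^jW$ for $j=0,1$ equals

$$\epsilon\int\sin(\epsilon x_0u)\,\Phi(u,\epsilon)\,du,\qquad \Phi=(\kappa+\eta)^je^{i\eta x}\rho\,\mathbf e\,e^{-u^2D(\eta)}\Big|_{\eta=\epsilon u}.$$

The function $\Phi(u,0)$ is even, so it can be subtracted without changing the integral. Moreover, $|\partial_\epsilon\partial_u^2\Phi|\le C(1+|x|)^3e^{-cu^2}$. Two integrations by parts give the bound $C\epsilon^2(1+|x|)^3(\epsilon x_0)^{-2}$, which is Eq. (B4).

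The residual $\mathbf J=(\partial_t-\mathcal L)(\chi W)$ consists of terms containing $U_{\rm s}$, $w$ or derivatives of $\chi$. Equations (4) and (B4) therefore give $\|\mathbf J/\sqrt w\|\le Cx_0^{-2}$. Since $\Gamma\ge bw$, the error $\mathcal E=e^{t\mathcal L}\mathbf f^\kappa_{x_0}-\chi W$ obeys

$$\frac d{dt}\|\mathcal E\|^2=-2\langle\mathcal E,\Gamma\mathcal E\rangle-2\,\mathrm{Re}\langle\mathcal E,\mathbf J\rangle\le\frac{\|\mathbf J/\sqrt w\|^2}{2b}.$$

Hence

$$\|\mathcal E(t)\|\le C\sqrt{1+t}\;x_0^{-2}. \tag{B5}$$

**Step 4: evaluation.** Fix $\theta>0$. For $x_0\ge\theta\sqrt t$, the error (B5) is $O(t^{-1/2})$.

Replacing $\rho\,\mathbf e\,e^{-t\eta^2D(\eta)}$ by $(1,0)e^{-tD_0\eta^2}$ changes the integrand of $W$ by at most $C(|\eta|+t|\eta|^3)e^{-ct\eta^2}$. By Plancherel's theorem,

$$W=(1,0)\,e^{i\kappa(x-x_0)}\big[h_t(x-x_0)-h_t(x+x_0)\big]+O_{L^2}(t^{-3/4}),$$

where $h_t(x)=(4\pi D_0t)^{-1/2}e^{-x^2/(4D_0t)}$. The square of the bracket has the half-line integral

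$$h_{2t}(0)-h_{2t}(2x_0)=\frac1{|\kappa|}\sqrt{\frac b{4\pi t}}\,\Big(1-e^{-bx_0^2/(\kappa^2t)}\Big).$$

Using $\chi^2$ in place of the sharp half-line cutoff changes this by $O(t^{-1})$. The cross term between $\kappa$ and $-\kappa$ is also $O(t^{-1})$, by one integration by parts against $e^{2i\kappa x}$.

Integrate over $\mathbf k_\perp$, using $dS=k_0\,d^{d-1}k_\perp/|\kappa|$. This proves Eq. (B1) uniformly for $|x_0|\ge\theta\sqrt t$.

For $|x_0|\le\theta\sqrt t$ and $\theta\le1$, both sides of Eq. (B1) are at most $C\theta+o(1)$. For the left side this is Eq. (B3), and for the right side it holds because $|\kappa|\ge c$. Letting $\theta\to0$ completes the proof of Eq. (B1).

Finally, consider two points on opposite sides. If both lie beyond $\theta\sqrt t$, their approximate solutions overlap only in $[-1,1]$, and their inner product is $O(t^{-1})$. Otherwise, Eq. (B3) and the Cauchy–Schwarz inequality bound the inner product by $(C\sqrt\theta+o(1))\,t^{-1/2}$. Letting $\theta\to0$ and using Eq. (B2) proves the covariance statement. ∎

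## Appendix C. Growth at a fixed position

Let $\mathbf f$ now denote the compactly supported function $\phi\,\mathbf f_{x_0}$ of Eq. (19), and put $n(t)=\|e^{t\mathcal L}\mathbf f\|$. Since $w>0$, we can write $\mathbf f=\Gamma^{1/2}\mathbf g$. The Lemma gives $n(t)\le Ct^{-1/2}$, which is the first claim of Theorem 3(b).

Now let $d=1$, and let $Y$ solve the ordinary differential equation $\mathcal LY=\mathbf f$ or $\mathcal LY=0$. By Eq. (11), up to exponentially small terms, $Y$ is at each end a sum of functions

$$Q_\pm[a]=e^{\pm ik_0x}\Big(a,\ \pm\frac{ik_0a'}{2b}\Big),$$

with $a(x)$ a polynomial of degree $m\le1$. For any smooth $a$, direct substitution shows that the free operator maps $Q_\pm[a]$ to $O(|a''|+|a'''|)$.

Let $\vartheta$ be a smooth, compactly supported cutoff equal to 1 on $[-1,1]$. Define $Y^\Lambda$ by subtracting from $Y$ the terms $Q_\pm[(1-\vartheta(x/\Lambda))a]$ on the corresponding half-lines. Then $Y^\Lambda\in H^2$, $Y^\Lambda=Y$ on $[-\Lambda,\Lambda]$, and

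$$\|Y^\Lambda\|\le C\Lambda^{m+1/2},\qquad \|\mathcal LY^\Lambda-\mathcal LY\|\le C\Lambda^{m-3/2}. \tag{C1}$$

**Upper bound.** By Theorem 2(b), the four coefficients $\mathbf s$ of a homogeneous solution can be prescribed freely. Hence $\mathcal LY=\mathbf f$ has a solution with $\mathbf s=0$, that is, with $m=0$. Apply Eq. (20) with $Y^\Lambda$, $\Lambda=\sqrt t$ and $\mathbf g=0$. Using $n(t)\le Ct^{-1/2}$ in its last term, we obtain

$$n(t)\le Ct^{-3/4}. \tag{C2}$$

**Lower bound.** Let $Y$ be the homogeneous solution with $Y(x_0)=(1,0)$ and $Y'(x_0)=0$. If $f\ge0$ has small enough support, then $\langle\sigma_zY,\mathbf f\rangle>0$.

For $\lambda>0$, put $Z_\lambda=\int_0^\infty e^{-\lambda s}e^{s\mathcal L}\mathbf f\,ds$, so that $(\lambda-\mathcal L)Z_\lambda=\mathbf f$. For large $\Lambda$, Eqs. (18) and (C1) give

$$\langle\sigma_zY,\mathbf f\rangle=\langle\sigma_z(\lambda-\mathcal L)Y^\Lambda,Z_\lambda\rangle\le C\big(\lambda\Lambda^{3/2}+\Lambda^{-1/2}\big)\|Z_\lambda\|.$$

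Taking $\Lambda=\lambda^{-1/2}$ yields $\|Z_\lambda\|\ge c\lambda^{-1/4}$ for small $\lambda$. On the other hand, Eq. (C2) and the monotonicity of $n$ give

$$\|Z_\lambda\|\le Ct^{1/4}+n(t)/\lambda\qquad\text{for every }t>0.$$

Choose $\lambda=\theta/t$, with $\theta$ fixed and so small that $c\theta^{-1/4}\ge2C$. Then $n(t)\ge C\theta\,t^{-3/4}$ for large $t$. Together with Eqs. (19) and (C2), this proves Eq. (16). ∎
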